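# Creep without pinning for a driven particle in a high-dimensional random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle pulled by a constant force $F$ through a Gaussian random potential with squared-exponential covariance, in the limit of large dimension. We prove that at every temperature below the dynamical glass temperature, including zero, its asymptotic velocity lies between $cF^A$ and $KF^3$. Thus there is no depinning threshold, although the linear mobility vanishes. This establishes, for this covariance, the power-law creep predicted by dynamical mean-field theory. At zero temperature the lower bound is $cF^4/\log^{3/2}(1/F)$. The proof assumes neither convergence to a steady state nor an aging ansatz. It rests on an inequality, obtained by Gaussian conditioning, between the depth of a reachable point and the force that the potential exerts there.

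## 1. Introduction

A particle in a random potential is the simplest model of an object dragged through a disordered medium. The basic question is how its velocity $v$ depends on a small applied force $F$. The particle may *drift*, with $v$ proportional to $F$. It may be *pinned*, with $v=0$ below a threshold force. Or it may *creep*, with $0<v\ll F$.

When the dimension $N$ tends to infinity, the motion is governed by dynamical mean-field equations, which have a glass transition at a temperature $T_c$ [9, 12]. From a numerical and scaling analysis of their stationary solutions, Horner [16] predicted that below $T_c$ the particle is pinned if the potential has long-range correlations, and creeps if it has short-range correlations. The second prediction is surprising at zero temperature. The dynamics is then a gradient flow, and the tilted potential has local minima for every $N$ and $F$.

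Mean-field equations of this kind are well understood on bounded time intervals. A velocity, however, depends on their long-time behaviour in the glassy phase, and to our knowledge the creep prediction has remained unproved. We prove it for the standard short-range model.

For $x,y\in\mathbb R^N$ write $\langle x,y\rangle=x\cdot y/N$ and $|x|^2=\langle x,x\rangle$. Let $V_N$ be the smooth centered Gaussian field with
$$\mathbb E\,V_N(x)V_N(y)=N e^{-|x-y|^2/2}.$$
Fix $\mathbf e$ with $|\mathbf e|=1$ and an independent Brownian motion $B$. The particle moves in the potential $-V_N$ according to
$$dX_t=\big(\nabla V_N(X_t)+F\mathbf e\big)\,dt+\sqrt{2T}\,dB_t,\qquad X_0=0. \tag{1}$$
Taking $N\to\infty$ and then $t\to\infty$, we obtain for all $0\le T<T_c=e^{-1/2}$:

1. a power-law lower bound on the velocity, which rules out pinning;
2. a cubic upper bound, which rules out drift;
3. at $T=0$, a lower bound with the predicted exponent $4$, up to a logarithm.

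We do not determine the exact exponent.

## 2. Related works

In physics, Horner's analysis was followed by studies of mean-field glasses under non-conservative forces [5, 8]. The closest work is Thalmann's heuristic geometric description of the present model at zero temperature, which leads to $v\propto F^4$ [22]. Recent predictions for undriven aging appear in [19]. We use none of these predictions in the proof.

Rigorously, Ben Arous, Dembo and Guionnet [3] derived the mean-field equations for spherical spin glasses, and their long-time limit at high temperature was found in [10]. For non-reciprocally coupled systems, Auffinger and Biswas [1] describe the long-time behaviour at high temperature and for quadratic interactions.

At low temperature, Sellke [20] identified the threshold energy of undriven Langevin dynamics in pure spherical models. He showed that the dynamics can neither stop before the threshold nor pass it. We also use two opposing bounds. The estimate $V\le2$ in Lemma 3 is the Euclidean analogue of the algorithmic threshold of [11, 17, 21]. The additional observation is that a point at this threshold cannot resist any force.

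Our mean-field limit uses iterative Gaussian conditioning [2, 6], applied directly to the gradient iteration as in Gerbelot et al. [13]. Deterministic limits for gradient methods on isotropic fields were obtained in [4], and our graded limit space is related to tree expansions of first-order methods [18]. Two further tools are borrowed: the expansion of the response over non-crossing pairings [15], and the bound of Cugliandolo, Dean and Kurchan on fluctuation–dissipation violations [7].

## 3. Main result

**Notations.** The letters $c,K$ denote positive constants that depend only on $T$ and may change from line to line.

**Assumptions.**

- **(A1)** The temperature satisfies $0\le T<T_c=e^{-1/2}$.
- **(A2)** The force satisfies $0<F\le 1/2$.

**Theorem 1 (Power-law creep).** *Under (A1)–(A2), for every $t\ge 0$ the displacement $\langle \mathbf e,X_t\rangle$ converges in probability, as $N\to\infty$, to a deterministic number $m_t$. There is $A=A(T)<\infty$ such that*
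$$cF^{A}\le\liminf_{t\to\infty}\frac{m_t}{t}\le\limsup_{t\to\infty}\frac{m_t}{t}\le KF^3. \tag{2}$$
*If $T=0$, then*
$$\liminf_{t\to\infty}\frac{m_t}{t}\ge \frac{cF^4}{\log^{3/2}(1/F)}. \tag{3}$$

## 4. Proof

Subsection 4.1 represents the limiting dynamics in a Hilbert space and proves the key inequality. Subsection 4.2 proves (3) and shows the mechanism in its simplest form. Subsection 4.3 proves (2). The passage to the limit and an entropy estimate are deferred to the appendices.

### 4.1. The effective dynamics

For a Hilbert space $H$, let $\mathcal F(H)$ be the reproducing kernel Hilbert space of the kernel $e^{-|x-y|^2/2}$ on $H$, with feature map $z$. An inclusion $H\subset H'$ induces an isometric inclusion $\mathcal F(H)\subset\mathcal F(H')$.

Let $\mathcal H_0$ be the orthogonal sum of $\mathbb R\mathbf e$ and countably many copies of $L^2(\mathbb R_+)$. Let $W^a_t=\mathbf 1_{[0,t]}$ in copy number $a\ge0$. These paths represent independent Brownian motions. Set
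$$\mathcal H_{n+1}=\mathcal H_0\oplus\mathcal F(\mathcal H_n).$$
Let $\mathcal H$ be the completion of this increasing union, and $P_n$ the projection onto $\mathcal H_n$. The feature map extends to $z:\mathcal H\to\mathcal H_0^\perp$, with
$$\langle z(x),z(y)\rangle=e^{-|x-y|^2/2},\qquad Dz(x)^*z(y)=e^{-|x-y|^2/2}(y-x). \tag{4}$$
The map $z$ is smooth, and its derivatives are bounded by translation invariance. Moreover $Dz(x)$ is an isometry with range orthogonal to $z(x)$. Testing against $z(y)$ for $y\in\mathcal H_n$ gives
$$P_{n+1}z(x)=e^{-|x-P_nx|^2/2}\,z(P_nx). \tag{5}$$

Define
$$V(x)=\langle x,z(x)\rangle,\qquad\text{so that}\qquad \nabla V(x)=z(x)+Dz(x)^*x .$$
The gradient is Lipschitz on bounded sets, and it is bounded by Lemma 3 below. Hence the following equation has a unique global solution:
$$x_t=\int_0^t\big(\nabla V(x_u)+F\mathbf e\big)\,du+\sqrt{2T}\,W^0_t. \tag{6}$$

**Proposition 2 (Mean-field limit).** *At any finite set of times, the inner products among $\mathbf e,B_t,X_t,\nabla V_N(X_t)$ converge in probability to those among $\mathbf e,W^0_t,x_t,\nabla V(x_t)$. Also $V_N(X_t)/N\to V(x_t)$. For $T>0$ the same holds jointly for replicas that share the noise up to a time $s$ and have independent noises afterwards.*

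The proof is in Appendix A.

**Lemma 3 (Depth and force).** *For every $x\in\mathcal H$,*
$$V(x)^2+\langle \mathbf e,\nabla V(x)\rangle^2\le4\qquad\text{and}\qquad|\nabla V(x)|\le5 .$$

*Proof.* Put $r_n=|x-P_nx|^2$ and $a_n=e^{-r_n/2}$, so that $a_n\uparrow1$. We claim that
$$\zeta\perp\mathcal H_0\ \text{ and }\ b_n:=|P_{n+1}\zeta|^2\le a_n^2\ \text{ for all }n\ge0\quad\Longrightarrow\quad\langle x,\zeta\rangle\le2. \tag{7}$$
Set $a_{-1}=b_{-1}=0$ and decompose along the projections $P_{n+1}-P_n$. This gives
$$\langle x,\zeta\rangle\le\frac12\sum_{n\ge0}a_n(r_n-r_{n+1})+\frac12\sum_{n\ge0}\frac{b_n-b_{n-1}}{a_n}.$$
The first sum is at most $2$, because its terms equal $2a_n\log(a_{n+1}/a_n)\le2(a_{n+1}-a_n)$. Since $1/a_n$ decreases, summation by parts bounds the second sum by
$$\sum_n\frac{a_n^2-a_{n-1}^2}{a_n}\le2\sum_n(a_n-a_{n-1})\le2 .$$
This proves (7).

Take $\zeta=\cos\theta\,z(x)+\sin\theta\,Dz(x)\mathbf e$. By (5) and its derivative in the direction $\mathbf e\in\mathcal H_0$, we have $b_n=a_n^2$. Also $\langle x,\zeta\rangle=\cos\theta\,V(x)+\sin\theta\,\langle \mathbf e,\nabla V(x)\rangle$. Optimizing over $\theta$ gives the first inequality.

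Now take $\zeta=Dz(x)h$ with $|h|=1$. Differentiating (5) gives $b_n\le(1+r_n)e^{-r_n}\le2e^{-r_n/2}$. Applying (7) to $x/\sqrt2$ and $\zeta/\sqrt2$ yields $\langle x,\zeta\rangle\le4$. The second inequality follows. ∎

**Response function.** Write
$$m_t=\langle \mathbf e,x_t\rangle,\qquad E_t=V(x_t),\qquad \Delta(t,s)=\tfrac12|x_t-x_s|^2 .$$
For $s\le t$ define
$$R(t,s)=e^{-\int_s^tE_u\,du}\sum_{n\ge0}\ \sum_{\pi}\ \int_{s<t_1<\dots<t_{2n}<t}\ \prod_{\{i,j\}\in\pi}e^{-\Delta(t_i,t_j)}\,dt_1\cdots dt_{2n}, \tag{8}$$
where $\pi$ runs over the non-crossing pairings of $2n$ points. Put
$$\Sigma(t,s)=e^{-\Delta(t,s)}R(t,s),\qquad \chi(t,s)=\int_s^tR(t,u)\,du .$$
Then $R>0$ and $R(s,s)=1$. Splitting a pairing at the partner of its last point gives
$$\partial_tR(t,s)=-E_tR(t,s)+\int_s^t\Sigma(t,u)R(u,s)\,du .$$
Consequently
$$\partial_t\chi(t,s)=1-E_t\chi(t,s)+\int_s^t\Sigma(t,u)\chi(u,s)\,du. \tag{9}$$

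We next check that
$$x_t=\int_0^tR(t,u)\big[(z(x_u)+F\mathbf e)\,du+\sqrt{2T}\,dW^0_u\big]. \tag{10}$$
Let $w_t$ be the left side minus the right side. By (4), $\int_0^t\Sigma(t,u)\,du=E_t-\langle w_t,z(x_t)\rangle$. Using (4) again and the equation for $R$, we find
$$\dot w_t=-E_tw_t+\int_0^t\Sigma(t,u)w_u\,du+\langle w_t,z(x_t)\rangle x_t+Dz(x_t)^*w_t .$$
This equation is linear and $w_0=0$, so $w=0$.

It follows that $m_t=F\chi(t,0)\ge0$ and
$$E_t=\int_0^t\Sigma(t,u)\,du\in[0,2],\qquad \dot m_t-F=\langle \mathbf e,\nabla V(x_t)\rangle=\int_0^t\Sigma(t,u)(m_u-m_t)\,du. \tag{11}$$

### 4.2. A first example: zero temperature

Let $T=0$, and put $\delta_t=2-E_t$ and $g_t=|\dot x_t|^2$. Lemma 3 gives $(\dot m_t-F)^2\le4\delta_t$, and hence
$$F^2\le8\delta_t+2g_t. \tag{12}$$
A slow particle must therefore stay short of the threshold $E=2$. The next lemma shows that it cannot do so for long.

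**Lemma 4.** *For $s\ge0$ and $L\ge2$,*
$$\int_s^{s+L}\delta\le K\log L+KL^{3/2}\int_s^{s+L}g .$$

*Proof.* With $\Delta$ replaced by $0$, the series in (8) on an interval $[u,t]$ of length $\tau$ equals
$$Z(\tau)=\frac1{2\pi}\int_{-2}^2e^{\tau\lambda}\sqrt{4-\lambda^2}\,d\lambda\asymp e^{2\tau}(1+\tau)^{-3/2}.$$
Dividing by $Z(\tau)$ defines a probability law on diagrams of non-crossing arcs in $[u,t]$.

Deleting an arc of length $\ell$ and its interior leaves a diagram on an interval of length $\tau-\ell$. The intensity of the arc $(a,a+\ell)$ is therefore
$$\frac{Z(\ell)Z(\tau-\ell)}{Z(\tau)}\le K(1+\mu)^{-3/2},\qquad\mu=\min(\ell,\tau-\ell).$$
By Cauchy–Schwarz, $\Delta(a+\ell,a)\le\frac\ell2\int_a^{a+\ell}g$. The set of $a$ for which this arc covers a given time has measure at most $\mu$. So the expected sum of $\Delta$ over all arcs is at most
$$K\int_0^\tau\ell\mu(1+\mu)^{-3/2}d\ell\ \int_u^tg\ \le\ K\tau^{3/2}\int_u^tg .$$
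Apply Jensen's inequality to (8). For $t=s+L$ and $u\in[s,s+1]$, it gives
$$\Sigma(t,u)\ge cL^{-3/2}\exp\Big(\int_s^t\delta-KL^{3/2}\int_s^tg\Big).$$
Integrating over $u$ and using $\int_0^t\Sigma(t,u)\,du\le2$ proves the lemma. ∎

By (12) and Lemma 4,
$$F^2L\le K\log L+KL^{3/2}\int_s^{s+L}g .$$
Choose $L=K'F^{-2}\log(1/F)$ with $K'$ large. Then $\int g\ge cF^2L^{-1/2}$ on every interval of length $L$. Since $\int_0^tg=E_t+Fm_t$, we obtain $\liminf m_t/t\ge cFL^{-3/2}$. This is (3).

### 4.3. The general case

At positive temperature, entropy production replaces $g$. We also apply Lemma 3 to a thermal average of the position.

**Thermal averages.** Let $T>0$ and fix $s\ge0$. Let $x^a$ solve (6) with the increments of $W^0$ up to time $s$ and those of $W^a$ afterwards, so that $x^0=x$. By Proposition 2, the inner products of these replicas are invariant under permutations of $a$. Hence
$$y_t=\lim_{M\to\infty}\frac1M\sum_{a=1}^Mx^a_t$$
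exists, and $\langle y_t,x_u^a\rangle=\langle y_t,y_u\rangle=\langle x_t^1,x_u^2\rangle$. Put $q_t=|x_t-y_t|^2$. Then
$$|y_t-x^a_u|^2=|y_t-y_u|^2+q_u,\qquad\text{and for }u\le s,\quad|y_t-x_u|^2=2\Delta(t,u)-q_t. \tag{13}$$
All replicas have the same $R$ and $m$. Set $p_t(u)=R(t,u)e^{-|y_t-x_u|^2/2}$. Equations (4) and (10) give
$$V(y_t)=\int_0^tp_t(u)\,du,\qquad\langle \mathbf e,\nabla V(y_t)\rangle=\int_0^tp_t(u)(m_u-m_t)\,du. \tag{14}$$

**Lemma 5 (Entropy production).** *Let $T>0$, $s\ge0$ and $\bar t>s+1$. There is a measure $\sigma_s$ on $[s+1,\bar t]$, of total mass at most*
$$F(m_{\bar t}-m_{s+1})+K\log(2+\bar t-s),$$
*with the following properties. For $s+1\le u\le t\le\bar t$, write $\varepsilon_s=(t-u)\,\sigma_s([u,t])$.*

*(a) We have $|y_t-y_u|\le\sqrt{\varepsilon_s}$ and $|\sqrt{q_t}-\sqrt{q_u}|\le\sqrt{\varepsilon_s}$.*

*(b) For $s=0$, we have $|m_t-m_u|\le\sqrt{\varepsilon_0}$, $|E_t-E_u|\le5\sqrt{\varepsilon_0}$ and*
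$$|\Delta(t,u)-T\chi(t,u)|^2\le2\varepsilon_0\max_{w\in[u,t]}\Delta(t,w).$$

The proof is in Appendix B. For $T=0$, part (b) and the mass bound hold with $\sigma_0(dt)=g_t\,dt$, by Cauchy–Schwarz and the energy identity used above.

**The plateau.** Define
$$G(k)=\int_0^ke^{-Tj}\,dj,\qquad Y(k)=\frac1k+G(k),\qquad \Psi_\nu(k)=1-\nu k+kG(k)=k\,(Y(k)-\nu).$$
For $T>0$, assumption (A1) says exactly that $Y(1/T)<1/T=Y(\infty)$. The derivative $Y'$ has the sign of the strictly concave function $2\log k-Tk$. Thus $Y$ has a unique global minimizer $k_*\ge1$, it decreases on $(0,k_*]$, and $Y''(k_*)>0$. Moreover $\nu_*:=Y(k_*)<G(\infty)$. These conclusions also hold for $T=0$, with $k_*=1$ and $\nu_*=2$. Fix $\bar k>k_*+1$ such that $G(\bar k)>\nu_*$.

Suppose that $|\Delta(t,u)-T\chi(t,u)|\le\theta\le1$ for all $u\in[s,t]$. Then
$$\Sigma(t,u)=-(1+O(\theta))\,\partial_uG(\chi(t,u)),\qquad\int_s^t\Sigma(t,u)\,du=(1+O(\theta))\,G(\chi(t,s)). \tag{15}$$
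If in addition $\chi(t,s)=\max_{u\in[s,t]}\chi(u,s)\le\bar k$, then (9) gives
$$\partial_t\chi(t,s)\le \Psi_{E_t}(\chi(t,s))+K\theta. \tag{16}$$

#### Upper bound

We claim that, for a small constant $\varepsilon_*$,
$$(t-s)\,\sigma_0([s,t])\le\varepsilon_*\quad\Longrightarrow\quad\chi(t,s)<\bar k. \tag{17}$$
Otherwise, take the first $t$ with $\chi(t,s)=\bar k$. Then $\chi\le\bar k$ for all pairs of times in $[s,t]$. Lemma 5(b) first bounds $\Delta$ by $K$ on these pairs, and then gives (15) with $\theta=K\sqrt{\varepsilon_*}$.

It follows that $E_t\ge G(\bar k)-K\sqrt{\varepsilon_*}$, and so $E\ge\nu_*+c$ throughout $[s,t]$. At the first time that $\chi(\cdot,s)$ reaches $k_*$, (16) makes its derivative negative. This contradiction proves (17).

Next let $M_s=\max_{[0,s]}m$. By (9) and (11), the function $w_t=m_t-M_s-F\chi(t,s)$ satisfies
$$\dot w_t\le-E_tw_t+\int_s^t\Sigma(t,u)w_u\,du,\qquad w_s\le0 .$$
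Therefore $m_t\le M_s+F\chi(t,s)$ for all $t\ge s$.

Partition $[1,\bar t]$ by setting $t_0=1$ and
$$t_{j+1}=\sup\{t\le\bar t:(t-t_j)\,\sigma_0([t_j,t])\le\varepsilon_*\}.$$
By (17) and continuity, $M$ increases by at most $F\bar k$ on each block. Every block except the last satisfies $(t_{j+1}-t_j)\,\sigma_0([t_j,t_{j+1}])\ge\varepsilon_*$. By Cauchy–Schwarz there are at most $1+(2\bar t\,\sigma_0([1,\bar t])/\varepsilon_*)^{1/2}$ blocks. Hence
$$m_{\bar t}\le K+KF\sqrt{\bar t\,\big(Fm_{\bar t}+K\log(2+\bar t)\big)} .$$
This gives $\limsup m_t/t\le KF^3$.

#### Lower bound

Let $T>0$. Step 1 will fix a constant $\alpha\in(0,1/2]$. For small $\eta>0$ put $\Lambda=\eta^{-2/\alpha}$. Suppose that an interval $I=[s,s+\Lambda]\subset[1,\bar t]$ satisfies
$$\sigma_0(I)\le\eta^6\Lambda^{-3}. \tag{18}$$
We will deduce that $F\le K\eta^{\alpha/24}$.

Since the drift is bounded, $\Delta\le K\Lambda^2$ on $I$. Put $\nu=E_s$. For $u\le t$ in $I$, Lemma 5(b) gives
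$$|m_t-m_u|+|E_t-\nu|+|\Delta(t,u)-T\chi(t,u)|\le K\eta^3. \tag{19}$$

**Step 1: a lower barrier.** For $\kappa\in[1/3,k_*]$ and $\lambda\in\{0,\eta\}$, define
$$\phi(\tau)=\kappa\big(1-(1+\tau)^{-\alpha}\big)+\lambda\big((1+\tau)^\alpha-1\big).$$
This imitates the two power laws around a mode-coupling plateau [14]. Suppose that, for some $k'\le\bar k$ and some $c_0>0$ depending only on $T$,
$$\Psi_\nu(k)\ge c_0\big((k-\kappa)^2+\eta\big)\quad\text{on }[0,k']. \tag{20}$$
We claim that, if $\alpha$ and then $\eta$ are small enough,
$$\chi(t,u)\ge\phi(t-u)\quad\text{for all }u\le t\text{ in }I\text{ with }\phi(t-u)\le k'. \tag{21}$$

Put $d(\tau)=\kappa(1+\tau)^{-\alpha}+\lambda(1+\tau)^\alpha$. Then
$$\phi'=\frac{\alpha d}{1+\tau}\le3\alpha d^2,\qquad d^2=(\phi-\kappa+\lambda)^2+4\kappa\lambda .$$
Let
$$J(\tau)=\int_0^\tau\big(\phi(\tau)-\phi(\tau-w)\big)\phi'(w)\,dw .$$
This is the integral of $\phi'(w)\phi'(w')$ over $\{w,w'\le\tau<w+w'\}$. The larger variable is at least $\tau/2$, so
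$$J\le K\phi'(\tau)\int_0^\tau w\phi'(w)\,dw\le K\alpha^2d^2 .$$
Choosing $\alpha$ small, we obtain
$$\phi'+J\le\tfrac12c_0\big((\phi-\kappa)^2+\eta\big). \tag{22}$$

Inequality (21) is strict for small positive lags, because $\phi'(0)<1$. If it fails, there is a smallest lag $\tau>0$ at which equality holds for some pair $(t,u)$. At that pair $\partial_t\chi\le\phi'(\tau)$. On the other hand, (15), integration by parts and (21) at smaller lags give
$$\begin{aligned}\int_u^t\Sigma(t,w)\chi(w,u)\,dw&\ge\int_u^tG(\chi(t,w))\,\phi'(w-u)\,dw-K\eta^3\\&\ge\phi(\tau)G(\phi(\tau))-J(\tau)-K\eta^3,\end{aligned}$$
where we used $0\le G'\le1$. By (9), (20) and (22), we get $\partial_t\chi\ge \Psi_\nu(\phi)-J-K\eta^3>\phi'$. This contradiction proves (21).

**Step 2: the energy reaches the threshold.** Suppose that $\nu\le\nu_*-\eta$. We have $\Psi_\nu\ge1/2$ on $[0,1/4]$, and $k_*$ is the nondegenerate global minimizer of $Y$. Thus (20) holds with $\kappa=k_*$ and $k'=\bar k$.

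With $\lambda=\eta$, the barrier reaches $\bar k$ before lag $\Lambda$. Equations (11), (15) and (19) then give $\nu\ge G(\bar k)-K\eta^3>\nu_*$, a contradiction. Hence $\nu>\nu_*-\eta$.

**Step 3: the response has a plateau.** Let $\kappa\le k_*$ solve $Y(\kappa)=\nu+2\eta$. Since $\nu\le2$, we have $\kappa\ge1/3$. The bound $-Y'(k)\ge c(k_*-k)$ on $(0,k_*]$ gives (20) with $k'=\kappa$.

Set $L=\eta^{-1/12}$. Using (21) with $\lambda=0$, we find
$$\chi(t,t-L)\ge\kappa-K\eta^{\alpha/12}\qquad\text{for }s+L\le t\le s+\Lambda. \tag{23}$$

Since $Y'(\kappa)\le0$, we also have $\Psi_\nu\le K\eta$ on $[\kappa,\kappa+\sqrt\eta]$. By (16), the running maximum of $\chi(\cdot,s)$ needs time at least $c\eta^{-1/2}$ to cross this interval. Thus $\chi(t,s)\le\kappa+\sqrt\eta$ for $t\le s+L^4$. For these $t$, (11) and (15) give
$$\int_0^s\Sigma(t,u)\,du\ge\nu-G(\kappa)-K\sqrt\eta\ge\frac1\kappa-K\sqrt\eta. \tag{24}$$

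**Step 4: the thermal average cannot resist the force.** Form $y$ from replicas that branch at time $s$. Apply Lemma 5 with horizon $s+L^4$. By (19), the measure $\sigma_s$ has mass at most $K\log L$. So some interval $I'\subset[s+1,s+L^4]$ of length $2L$ satisfies
$$2L\,\sigma_s(I')\le KL^{-2}\log L .$$
On $I'$ we have $q_t\le2\Delta(t,s)\le K$.

Let $t$ lie in the second half of $I'$. By (13) and Lemma 5(a),
$$p_t(u)=e^{q_t/2}\,\Sigma(t,u)\quad(u\le s),\qquad p_t(u)\ge(1-K\eta^{\alpha/12})\,e^{-q_t/2}R(t,u)\quad(t-L\le u\le t).$$
Combining (14), (23) and (24),
$$V(y_t)\ge\frac{e^{q_t/2}}{\kappa}+\kappa e^{-q_t/2}-K\eta^{\alpha/12}\ge2-K\eta^{\alpha/12}.$$
Lemma 3 now gives $|\langle \mathbf e,\nabla V(y_t)\rangle|\le K\eta^{\alpha/24}$.

In the force integrals of (11) and (14), the times $u\in[s,t]$ contribute $O(\eta^3)$, by (19) and $\chi(t,s)\le K$. The contributions of $u\le s$ differ by the factor $e^{q_t/2}\ge1$. Therefore $|\dot m_t-F|\le K\eta^{\alpha/24}$. Averaging over the second half of $I'$ and using (19), we conclude that $F\le K\eta^{\alpha/24}$.

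**Conclusion of the proof.** Take $\eta=(cF)^{24/\alpha}$ with $c$ small. Then (18) fails on every interval of length $\Lambda$ in $[1,\bar t]$. The mass bound for $\sigma_0$ gives
$$F\liminf_{t\to\infty}\frac{m_t}t\ge c\,\eta^6\Lambda^{-4}.$$
The right side is a constant times a fixed power of $F$. This proves Theorem 1. ∎

## 5. Conclusion

Below the glass temperature, the particle moves under arbitrarily small forces, with a velocity between two powers of the force. Slow motion brings its thermal average to the threshold energy, where the potential cannot balance the drive.

The exact exponent remains open. At zero temperature our bounds confine it to $[3,4]$. The argument also uses a special feature of the squared-exponential covariance: the damping rate in (9) equals the energy $E_t$. Other short-range covariances, and the pinning predicted for long-range ones, are not covered.

## Appendix A. Proof of Proposition 2

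**Finite recursions.** Let $w^N$ be a finite family of vectors, independent of $V_N$, whose Gram matrix converges in probability to that of a family $w$ in $\mathcal H_0$. Consider points $x_j^N$, each a fixed linear combination of $w^N$ and the gradients $\nabla V_N(x_l^N)$ with $l<j$. Define $x_j\in\mathcal H$ by the same recursion, and assume that the $x_j$ are distinct. We show by induction that the Gram matrix of $w^N$ and the gradients converges, and that $V_N(x_j^N)/N\to V(x_j)$.

Put $z_l=z(x_l)$. These vectors are linearly independent. By (4) and induction,
$$\operatorname{span}(w,z_1,\dots,z_j)=\operatorname{span}\big(w,\nabla V(x_1),\dots,\nabla V(x_j)\big)\ni x_{j+1}.$$
Let $\Pi$ project onto the span of $z_1,\dots,z_j$, and let $a_1,\dots,a_j$ be the dual basis of that span. Then $\langle a_l,x_l\rangle=0$, so
$$\bar V(x):=\sum_{l\le j}e^{-|x-x_l|^2/2}\langle a_l,x-x_l\rangle=\langle\Pi x,z(x)\rangle .$$
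For $l\le j+1$ we have $x_l-\Pi x_l\in\mathcal H_0$. Hence $\nabla\bar V(x_l)=\nabla V(x_l)$ for $l\le j$, and
$$V(x_{j+1})=\bar V(x_{j+1}),\qquad\nabla V(x_{j+1})=\nabla\bar V(x_{j+1})+(1-\Pi)z_{j+1}. \tag{25}$$

Now condition on $w^N$ and the first $j$ gradients. Each point is determined by the earlier observations, so the usual Gaussian regression formulas apply. The conditional mean of $V_N(x)/N$ is
$$\sum_{l\le j}e^{-|x-x^N_l|^2/2}\langle a^N_l,x-x^N_l\rangle ,$$
where the $a_l^N$ solve the linear system that matches the observed gradients. The matrix of this system is the covariance of the gradients. For $N>j$, its least eigenvalue is a continuous function of the Gram matrix of the points, independent of $N$, and it is positive for distinct points.

Each $a_l$ is a linear combination of $w$ and the limiting gradients. By induction, the same combinations at finite $N$ solve the system up to $o(1)$. They are therefore within $o(1)$ of $a^N_l$.

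The conditional fluctuation of $\nabla V_N(x^N_{j+1})$ is a centered Gaussian vector with covariance at most the identity. On the orthogonal complement of the points, this covariance is a scalar, namely the Schur complement in the kernel matrix. That scalar tends to $|(1-\Pi)z_{j+1}|^2$. The fluctuation thus has this limiting squared norm and is asymptotically orthogonal to all earlier vectors. The conditional variance of $V_N/N$ is at most $1/N$. Comparison with (25) completes the induction.

**Continuous time.** The Euler schemes of (1), for one or several replicas, are recursions of this type. Their limiting points are distinct, because each new point involves a new feature vector or a new noise increment.

For each $r$, Dudley's bound and Gaussian concentration [23] show that, with probability tending to one,
$$\sup_{|x|\le 2r}\Big(\frac{|V_N(x)|}{N}+|\nabla V_N(x)|+\|\nabla^2V_N(x)\|_{\rm op}\Big)\le K_r. \tag{26}$$
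Indeed, the second derivatives in Euclidean unit directions have variance $3/N$. They are indexed by a set of dimension $O(N)$ and bounded diameter, on which their canonical metric is $O(N^{-1/2})$-Lipschitz. The other two terms are then controlled by their values at $0$.

Take $r$ larger than the radius of the limiting path on the time interval considered. Gronwall's lemma bounds the Euler error by a quantity that vanishes with the step size, both in $\mathcal H$ and, uniformly in large $N$, in $\mathbb R^N$. Let $N\to\infty$ and then let the step size tend to zero. ∎

## Appendix B. Proof of Lemma 5

Multiply $V_N$ by a smooth cutoff equal to $1$ on $|x|\le r$ and to $0$ outside $|x|\le 2r$. Set it to zero if (26) fails. For large $r$, this leaves the trajectories up to $\bar t$ unchanged with probability tending to one. The drift $b=\nabla V_N+F\mathbf e$ is now smooth and bounded, with bounded derivatives. The limits in Proposition 2 then also hold in expectation.

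Let $\rho_t$ be the density of $X_t$ given $V_N$ and $X_s$, and let $S_t$ be its expected entropy. Put
$$j_t=(b-T\nabla\log\rho_t)(X_t),\qquad\sigma^N_s(dt)=\mathbb E|j_t|^2\,dt .$$
The Fokker–Planck equation is the continuity equation for this velocity. Therefore
$$\frac d{dt}\Big(\mathbb E\big[V_N(X_t)/N+F\langle \mathbf e,X_t\rangle\big]+TS_t/N\Big)=\mathbb E|j_t|^2. \tag{27}$$

Gaussian laws maximize entropy at a given second moment, so
$$S_{\bar t}/N\le\tfrac12\log\big(2\pi e\,\mathbb E|X_{\bar t}-X_s|^2\big)\le K\log(2+\bar t-s)$$
for large $N$. Comparing $\rho_{s+1}$ with the heat kernel by Girsanov's theorem gives
$$S_{s+1}/N\ge\tfrac12\log(4\pi T)-\frac1{4T}\int_s^{s+1}\mathbb E|b(X_u)|^2du\ge-K .$$
Both bounds use $|\nabla V|\le5$, so $K$ does not depend on $r$. Let $\sigma_s$ be a weak subsequential limit of $\sigma_s^N$. Integrating (27) gives its mass bound.

For (a), let $y_t^N=\mathbb E[X_t\mid V_N,X_s]$ and $q^N_t=\mathbb E|X_t-y_t^N|^2$. The continuity equation gives
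$$\dot y^N_t=\mathbb E[j_t\mid V_N,X_s],\qquad\dot q_t^N=2\,\mathbb E\langle X_t-y^N_t,j_t\rangle .$$
The quantity $\mathbb E\langle y^N_t,y_u^N\rangle$ is an expected overlap of two replicas, so it tends to $\langle y_t,y_u\rangle$. Part (a) follows from Cauchy–Schwarz and $\limsup\sigma^N_s([u,t])\le\sigma_s([u,t])$.

For (b), take $s=0$. The first two bounds follow in the same way from
$$\frac d{dt}\mathbb E\langle \mathbf e,X_t\rangle=\mathbb E\langle \mathbf e,j_t\rangle,\qquad\frac d{dt}\,\mathbb E\,V_N(X_t)/N=\mathbb E\langle\nabla V_N(X_t),j_t\rangle .$$
For the last bound we follow [7]. Fix $t$, and let $f_u(x)=\mathbb E[X_t\mid V_N,X_u=x]$ and $R_N(t,u)=N^{-1}\,\mathbb E\operatorname{div}f_u(X_u)$. Itô's formula for the martingale $f_u(X_u)$ and an integration by parts give
$$\partial_u\,\tfrac12\mathbb E|X_t-X_u|^2=-TR_N(t,u)-\mathbb E\langle X_t-X_u,j_u\rangle, \tag{28}$$
$$\mathbb E\langle X_t,B_t-B_u\rangle=\sqrt{2T}\int_u^tR_N(t,w)\,dw .$$
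By Proposition 2 and (10), the last integral tends to $\chi(t,u)$. Integrate (28) over $[u,t]$, apply Cauchy–Schwarz, and let $N\to\infty$. ∎
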